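\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand\g{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\ft{\mathfrak{t}}
\newcommand\OO{\mathcal{O}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\J{\mathcal{J}}
\newcommand\M{\mathcal{M}}
\newcommand\T{\mathcal{T}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ga{\mathbb{G}_{\mathrm a}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\tS{{\widetilde S}}
\newcommand\ADE{\mathbf{ADE}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
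\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerations of universal torsors]
{Degenerations of universal torsors\\ and affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  When a smooth rational surface acquires $\ADE$-singularities, its universal
  torsor induces a torsor under the reductive group $G$ of these singularities.
  We classify all semistable degenerations of this $G$-torsor: their moduli
  space is an affine Springer fiber of $G$. The N\'eron--Severi torus
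  degenerates to a regular centralizer in $G$, and one torsor under this group
  scheme accounts for the degenerations with any reductive structure group.
  The family need not be split. Its residue characteristic is assumed to be
  zero or large.
\end{abstract}

\maketitle

\section{Introduction}

Root systems enter the theory of del Pezzo surfaces in two ways, through the
Picard lattice of a smooth surface and through the singularities of its
degenerations. It is an old problem to find the corresponding algebraic groups
in the geometry. Brieskorn and Slodowy \cite{Bri,Slo} realized the deformations
of an $\ADE$-singularity inside the Lie algebra of the same type, and
Grojnowski and Shepherd-Barron \cite{GSB} constructed del Pezzo surfaces from
exceptional groups.

In the other direction, one starts from a surface and its universal torsor in
the sense of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Friedman and Morgan
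\cite{FM} modified this torsor to obtain a principal bundle on a singular del
Pezzo surface; see also \cite{CL}. Derenthal and Hoffmann \cite{DH} showed that
such a bundle is a limit of universal torsors. For a split family of del Pezzo
surfaces over a discrete valuation ring, they enlarge the structure group of
the universal torsor on the generic fiber, and extend the result across the
singular fiber. In very good characteristic, their extension is unique among
those that come from a Borel lift of the universal torsor on a simultaneous
resolution.

A strictly semistable bundle usually has many semistable limits \cite{Lan}. We
determine all of them for the bundles induced by universal torsors. The answer
is an affine Springer fiber, one of the spaces introduced by Kazhdan and Lusztig
\cite{KL} that underlie orbital integrals and the fundamental lemma \cite{Ngo}.

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction
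field $K$, and algebraically closed residue field $k$. Let $S$ be flat and
projective over $R$, with a fixed ample line bundle. We assume the following.
\begin{itemize}
\item The fiber $S_K$ is smooth, and $S_k$ is an integral surface with
  $\ADE$-singularities.
\item The minimal resolution $\tS_k$ has $H^1(\OO)=H^2(\OO)=0$, and
  $\Lambda=\Pic(\tS_k)$ is torsion free. This holds for every rational surface.
\item The characteristic $p$ of $k$ is $0$, or $p>4h-2$ for the Coxeter number
  $h$ of each singularity.
\end{itemize}
We allow any Galois action on $\Pic(S_{\overline K})$, so $S$ need not have a
simultaneous resolution. The exceptional curves on $\tS_k$ are the simple roots
of a root system $\Phi\subset\Lambda$. As in \cite{DH}, let $G\supset B\supset T$
be the split reductive group over $R$, with Borel subgroup and maximal torus,
given by the character lattice $\Lambda$, these simple roots, and the coroots
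$\alpha^\vee=-(\alpha,\cdot)$. Let $\g\supset\fb\supset\ft$ be the Lie algebras.

Let $U\subset S$ be the complement of the singular points of $S_k$. A
\emph{model} of a torsor over $S_K$ is a torsor over $U$ together with an
identification of its generic fiber with the given one. It is \emph{semistable}
if its adjoint bundle is slope semistable on $U_k$.

\begin{thm}
  There is an element $\gamma\in\g(R)$, regular semisimple over $K$ and regular
  nilpotent over $k$, whose centralizer $J\subset G$ has the following
  properties.
  \begin{enumerate}
  \item[(i)] The torus $J_K$ is the N\'eron--Severi torus of $S_K$, and the
    universal torsor $\T$ over $S_K$ extends to a $J$-torsor $\J$ over $U$. The
    $G$-torsor induced by $\J$ extends to $S$.
  \item[(ii)] Twisting by $\J$ is a bijection from the affine Springer fiber
    \[
      \{g\in G(K)/G(R) \mid \Ad(g^{-1})\gamma\in\g(R)\}
    \]
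    to the set of isomorphism classes of semistable models of
    $\T\times^{J_K}G_K$. The same holds in families. For $R=k[[t]]$, the affine
    Springer fiber, with its natural ind-scheme structure, is therefore a fine
    moduli space of semistable models.
  \end{enumerate}
\end{thm}

The element $\gamma$ is explicit: its invariant polynomials are the
coefficients of the local equations of $S$ at the singular points of $S_k$.
Theorem~\ref{thm:models} gives the classification for any reductive structure
group, including the exceptional groups of Friedman and Morgan and the general
linear groups.

Several consequences are collected in Section~\ref{sec:examples}. The possible
special fibers of the models correspond to the nilpotent orbits of $G$, and the
torsor of \cite{DH} belongs to the regular orbit. Over $\CC[[t]]$, the dimension
of the moduli space is given by the Milnor numbers of $S$ and the monodromy. In
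type $\mathbf E_8$, the affine Springer fiber of every topologically nilpotent
regular semisimple element occurs for del Pezzo surfaces of degree $1$. We do
not treat small residue characteristics, and we do not decide which of the
non-regular models extend from $U$ to $S$.

Twisting by torsors under the regular centralizer is due to Donagi and
Gaitsgory \cite{DG} and Ng\^o \cite{Ngo}. Relations between Higgs bundles and
fibrations in del Pezzo or $\ADE$-surfaces are studied in \cite{Aker,DDP,DW}.
The main point here is that twisting produces \emph{every} semistable model. We
deduce this from a local computation, Proposition~\ref{prop:local}, by comparing
lattices as in Langton's work and by treating unipotent bundles as in
Nori's \cite{Nori}.

\section{Regular centralizers and Slodowy slices}\label{sec:local}

We first recall some facts that hold over $R$ under our assumption on $p$; see
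\cite[\S\S 1.2, 2.1]{Ngo} and \cite[\S 4.2]{BC}. The Lie algebra $\g$ is the
direct sum of its center and its simple factors. Let $W$ be the Weyl group. The
adjoint quotient $\chi:\g\to\fc=\ft/W$ is flat, and it is smooth exactly at the
regular elements. It has a Kostant section $\kappa$ with regular values, where
$e=\kappa(0)\in\fb$ is regular nilpotent.

Let $\gamma\in\g(R)$ be regular in both fibers. Its centralizer $J$ is smooth,
affine and commutative. Let $\varphi$ be a section of $\g$ over an $R$-scheme
with $\chi(\varphi)=\chi(\gamma)$. Where $\varphi$ is regular, the scheme
$\{g \mid \Ad(g)\gamma=\varphi\}$ is a $J$-torsor. In general, there is a
canonical homomorphism
\begin{equation}\label{eq:ngo}
  \iota_\varphi: J\to Z_G(\varphi),\qquad d\iota_\varphi(\gamma)=\varphi.
\end{equation}
It commutes with base change and with conjugation of $\varphi$, and
$\iota_\gamma$ is the identity \cite[Lemme~2.1.1]{Ngo}.

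If $\gamma$ reduces to $e$, then $J_k=Z\times N$. Here $Z$ is the center of
$G_k$, which is smooth with character group $\Lambda/\ZZ\Phi$. The exponential
identifies $N$ with the additive group of the abelian Lie algebra
$\fn=[\g_k,\g_k]^e$.

For the rest of this section, we work over $k$ and take $G$ simple and adjoint,
of rank $r$ and Coxeter number $h$. Choose an $\mathfrak{sl}_2$-triple
$(e',2\nu,f')$ with $e'$ subregular, and let $\Sigma=e'+\g^{f'}$ be the Slodowy
slice. It is transverse to the adjoint orbits. We write $\xi:\Sigma\to\g$ for
the inclusion. The vector field
\[
  v=\xi-[\nu,\xi]
\]
is tangent to $\Sigma$, and is the Euler field of a grading with positive
weights in $\frac12\ZZ$.

By the theorem of Brieskorn and Slodowy \cite[\S 8.7]{Slo}, there are
homogeneous coordinates $u_1,u_2,u_3,a_1,\dots,a_{r-1}$ on $\Sigma$ and basic
invariants $\chi_1,\dots,\chi_r$ with
\begin{equation}\label{eq:versal}
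  \chi_l|_\Sigma=a_l\quad(l<r),\qquad
  \chi_r|_\Sigma=-f(u)-\sum_{l<r}a_lm_l(u).
\end{equation}
Here $f$ is the equation of the $\ADE$-singularity, of weight $h$, and
$m_1,\dots,m_{r-1}$ together with $m_r=1$ form a basis of $k[u]/(\partial f)$.

Let $X=\Sigma\cap\chi^{-1}(0)=\{f=0\}$. Its smooth locus
$X^\circ=X\setminus\{e'\}$ consists of regular nilpotent elements, and so
carries the $N$-torsor
\[
  \J^\circ=\{g\in G \mid \Ad(g)e\in X^\circ\}.
\]

\begin{proposition}\label{prop:local}
  The map $\Hom(N,\Ga)\to H^1(X^\circ,\OO)$ given by extension of structure
  group of $\J^\circ$ is injective.
\end{proposition}

\begin{proof}
  We begin with the linear characters $\fn^*\subset\Hom(N,\Ga)$. Choose
  sections $g_i$ of $\J^\circ$ on an affine open cover, and write
  $g_j=g_i\exp(c_{ij})$. Let $\rho^\vee\in\ft$ satisfy $[\rho^\vee,e]=e$. Then
  $\ad\rho^\vee$ acts invertibly on $\fn$, since its eigenvalues are the
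  exponents of $G$, which lie between $1$ and $h-1$. The elements
  $y_i=\Ad(g_i)\rho^\vee$ satisfy
  \[
    [y_i,\xi]=\xi,\qquad y_j-y_i=-\Ad(g_i)[\rho^\vee,c_{ij}].
  \]
  Identify $\g$ with its dual by an invariant form. The gradients
  $\nabla\chi_l(e)$ form a basis of $\fn$, and $\Ad(g_i)$ sends them to the
  $\nabla\chi_l(\xi)$. Hence
  \[
    y_j-y_i=\sum_{l=1}^r b^l_{ij}\,\nabla\chi_l(\xi)
  \]
  for cocycles $b^l$ whose classes are the images of a basis of $\fn^*$. We
  must show that these $r$ classes are linearly independent.

  The local sections $\theta_i=\langle y_i-\nu,d\xi\rangle$ of
  $\Omega_\Sigma|_{X^\circ}$ satisfy
  \begin{equation}\label{eq:theta}
    \theta_j-\theta_i=\sum_l b^l_{ij}\,d\chi_l
    =-b^r_{ij}\,df+\sum_{l<r}(b^l_{ij}-m_lb^r_{ij})\,da_l.
  \end{equation}
  Comparing coefficients of $da_l$ gives $[b^l]=m_l[b^r]$. It therefore
  suffices to prove that every $q\in k[u]$ with $q[b^r]=0$ lies in
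  $(\partial f)$.

  Let $\omega$ be the restriction of the Kirillov--Kostant form to $X^\circ$.
  Since $v=[y_i-\nu,\xi]$, each $\theta_i$ restricts to the $1$-form
  $\omega(v,\cdot)$ on $X^\circ$. The form $\omega$ is nondegenerate, by the
  argument of \cite[\S 3.1]{GG}. Indeed, its radical at $\xi$ lies in
  $[\xi,[f',\g]]\cap\g^{f'}$. The decomposition
  $\g=[\xi,[f',\g]]\oplus\g^{f'}$ holds at $\xi=e'$, hence near $e'$, and hence
  on all of $\Sigma$ by the grading. So $\omega$ is a unit times the residue
  form of the hypersurface $X$.

  Now suppose that $qb^r_{ij}=s_j-s_i$. By \eqref{eq:theta}, the
  $du$-components of $q\theta_i+s_i\,df$ glue to a section of
  $\OO_{X^\circ}^3$. This section extends to the normal surface $X$. Thus
  $\omega(qv,\cdot)$ is the restriction of a polynomial $1$-form on $k^3$.
  Under the residue form, such $1$-forms correspond to the vector fields
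  $\nabla f\times P$ with $P\in k[u]^3$. Writing $v$ also for the Euler field on
  $k^3$, we obtain
  \[
    qv=\nabla f\times P+fQ
  \]
  for some $P,Q\in k[u]^3$. Applying $df$ gives $hqf=f\,df(Q)$, so
  $q\in(\partial f)$. This proves injectivity on $\fn^*$, which settles the case
  $p=0$.

  For $p>0$, every additive character is a finite sum
  $\sum_{n\geq0}\psi_n^{p^n}$ with $\psi_n\in\fn^*$. Its class is
  $\sum_n F^n[\psi_n]$, where $F$ is the Frobenius map. The scaling action on
  $X^\circ$ lifts to $\J^\circ$ by $g\mapsto\nu(s)^{-1}g\rho^\vee(s)$, after
  replacing $s$ by $s^2$ if necessary. Hence $F^n[\psi_n]$ involves only degrees
  whose absolute value lies between $p^n$ and $(h-1)p^n$. These intervals are
  disjoint. Moreover, $F$ is injective on $H^1(X^\circ,\OO)=H^2_{e'}(X,\OO)$,
  because $\ADE$-singularities are $F$-pure for $p>5$ \cite{Hara}. So the class
  vanishes only if all $\psi_n$ do.
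\end{proof}

\section{Degenerating the N\'eron--Severi torus}\label{sec:torsor}

We return to the family $S$ and the group $G$ of the introduction. For each
singular point $x\in S_k$, let $\g_x\subset\g$ be the corresponding simple
factor, with adjoint quotient $\fc_x$. Lift a Slodowy slice of $\g_{x,k}$ to an
affine subspace $\Sigma_x\subset\g_x$ over $R$.

By \eqref{eq:versal}, the completion of $\Sigma_x\to\fc_x$ is a versal
deformation over $R$ of the hypersurface singularity $(S_k,x)$. Hence $S$ is
formally induced from it by a point $a_x\in\fc_x(R)$ that reduces to $0$. Artin
approximation \cite[Corollary~2.6]{Artin} gives an \'etale neighborhood
$V_x\to S$ of $x$ and an \'etale map
\[
  \xi_x:V_x\to\Sigma_x\cap\chi^{-1}(a_x)
\]
sending $x$ to the subregular point. We shrink $V_x$ so that
$V_x\setminus\{x\}$ maps to $U$, and so that $\Sigma_x$ is transverse to the
orbits along the image of $\xi_x$. Then $\xi_x$ is regular away from $x$.

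The Springer resolution restricts to the minimal resolution of the slice
singularity, and its exceptional curves are lines in $G/B$, one of each simple
type \cite[\S 6]{Slo}. Applying a diagram automorphism to $\Sigma_x$, we arrange
that the curve on $\tS_k$ of class $\alpha$ corresponds to the line of type
$\alpha$. On this line,
\begin{equation}\label{eq:degree}
  \deg(G\times^B\lambda)=-\langle\alpha^\vee,\lambda\rangle=(\alpha,\lambda)
  \qquad\text{for all }\lambda\in\Lambda.
\end{equation}

We define
\[
  \gamma=\sum_x\kappa(a_x)\in\g(R),\qquad J=Z_G(\gamma),
\]
where $\kappa$ now denotes the Kostant section of each factor.

The element $\gamma$ is regular semisimple over $K$. Indeed, the critical locus
of the completed map $\Sigma_x\to\fc_x$ is cut out by three equations and is
finite over the base. Its image is therefore a divisor. It lies in the
discriminant, which is irreducible because the roots of $\g_x$ are conjugate, so
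the two agree. As $S_K$ is smooth, the discriminant does not vanish at $a_x$.

On $V_x\setminus\{x\}$ we have the $J$-torsor
\[
  \J_x=\Big\{g\in G \Bigm| \Ad(g)\gamma=\xi_x+\sum_{y\neq x}\kappa(a_y)\Big\}.
\]
The $G$-torsor that it induces is trivial. Let $S_n$ and $U_n$ be the
reductions of $S$ and $U$ modulo $\pi^{n+1}$. We call a $J$-torsor over $U_n$
\emph{admissible} if it is isomorphic to $\J_x$ on a punctured \'etale
neighborhood of each $x$.

\begin{lemma}\label{lem:formal}
  There is a compatible system of admissible torsors $\J_n$ over $U_n$ such
  that, for each $\lambda\in\Lambda$, the line bundle associated with $\J_0$ by
  the character $\lambda|_Z$ of $J_k=Z\times N$ has class $\lambda|_{U_k}$.
\end{lemma}

\begin{proof}
  Let $Y$ be $U_k$ or the punctured henselization of $S_k$ at some $x$. The
  units on $Y$ are divisible by all integers invertible in $k$. Therefore
  \[
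    H^1(Y,Z)=\Hom(\Lambda/\ZZ\Phi,\Pic Y);
  \]
  see \cite[\S 1.5]{CTS}. Since $\Pic U_k=\Lambda/\ZZ\Phi$, the identity defines
  a $Z$-torsor over $U_k$. The class of a line bundle on the punctured
  henselization is determined by the degrees on the exceptional curves of any
  extension to the resolution \cite{Lip}. So \eqref{eq:degree} shows that this
  $Z$-torsor agrees near $x$ with the $Z$-part of $\J_x$.

  The $N$-parts of the $\J_x$ give an element of
  $\bigoplus_xH^2_x(S_k,\OO)\otimes\fn$. It comes from
  $H^1(U_k,\OO)\otimes\fn$ because $H^2(S_k,\OO)=0$. Together, these two parts
  define $\J_0$.

  Suppose that $\J_n$ is given. Admissible lifts to $U_{n+1}$ exist \'etale
  locally on $S_k$. The schemes $S_n$ have depth $2$ at $x$, so sections of the
  affine scheme $J$ on a punctured neighborhood extend across $x$. They then
  lift locally from $S_n$ to $S_{n+1}$, as $J$ is smooth. Hence any two
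  admissible lifts are locally isomorphic as lifts, with automorphism sheaf
  $\OO_{S_k}\otimes\Lie J_k$. The obstruction to a global lift lies in
  $H^2(S_k,\OO)\otimes\Lie J_k=0$.
\end{proof}

\begin{proposition}\label{prop:existence}
  The system $(\J_n)$ comes from a $J$-torsor $\J$ over $U$, and
  $\J\times^JG$ extends to a $G$-torsor $\G$ over $S$. The type
  \[
    \Hom(J_{\overline K},\Gm)\to\Pic(S_{\overline K})
  \]
  of $\J_K$ is an isomorphism. Thus $J_K$ is the N\'eron--Severi torus of $S_K$,
  and $\J_K$ is a universal torsor.
\end{proposition}

\begin{proof}
  The torsor $\J_n\times^JG$ is trivial on a punctured \'etale neighborhood of
  each $x$. Since $S_n$ has depth $2$ there, it extends uniquely to a $G$-torsor
  $\G_n$ over $S_n$. The section of $\ad(\G_n)$ defined by $\gamma$ extends as
  well. Grothendieck's existence theorem algebraizes these data to a $G$-torsor
  $\G$ over $S$ and a section $\xi$ of $\ad(\G)$ with $\chi(\xi)=\chi(\gamma)$.
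  The section $\xi$ is regular on $U_k$, and it is regular semisimple on $S_K$.
  So the points of $\G|_U$ at which $\xi$ takes the value $\gamma$ form a
  $J$-torsor $\J$, which restricts to the $\J_n$.

  Choose a finite extension $K'/K$, with valuation ring $R'$, such that
  $\chi(\gamma)$ lifts to some $\tau\in\ft(R')$. Let $\tS\subset(\G/B)_{R'}$ be
  the closed subscheme of Borel reductions for which $\xi$ lies in $\fb$ and has
  image $\tau$ in $\ft$. The map $\tS\to S_{R'}$ is an isomorphism where $\xi$
  is regular. Near $x$, and modulo any power of $\pi$, it is \'etale locally the
  pullback of Grothendieck's simultaneous resolution of the slice
  \cite[\S 5.3]{Slo}. Hence $\tS$ is smooth and projective over $R'$, with
  special fiber $\tS_k$. Since $H^1(\tS_k,\OO)=H^2(\tS_k,\OO)=0$, restriction
  gives isomorphisms
  \[
    \Pic(S_{\overline K})\cong\Pic(\tS)\cong\Lambda.
  \]

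  The tautological $B$-torsor on $\tS$ induces a $T$-torsor. Over $K'$, this is
  $\J_{K'}$, via the isomorphism $J_{K'}\cong T_{K'}$ determined by $\tau$. Let
  $\sigma:\Lambda\to\Lambda$ be its type on $\tS_k$. Lemma~\ref{lem:formal} shows
  that $\sigma(\lambda)-\lambda$ lies in $\ZZ\Phi$, and \eqref{eq:degree} shows
  that it is orthogonal to $\Phi$. As $\ZZ\Phi$ is negative definite, $\sigma$
  is the identity.
\end{proof}

We put $\T=\J_K$. Up to isomorphism, it is the only universal torsor over $S_K$,
since tori over $K$ have trivial $H^1$.

\begin{remark}
  The proof shows that the pullback of $\G$ to $\tS$ is induced by a $B$-torsor
  lifting a universal torsor. For split families of del Pezzo surfaces, this is
  the property that characterizes the torsor of Derenthal and Hoffmann.
\end{remark}

\section{Semistable models}\label{sec:models}

The ample line bundle defines a degree on $\Lambda$. It factors through
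$\Pic U_k=\Lambda/\ZZ\Phi$, which is also the character group of $J_k$. For a
$J$-module $M$, we write $\M=\J\times^JM$ for the associated sheaf on $U$. This
construction is exact and faithful.

\begin{lemma}\label{lem:sections}
  Let $M$ be a finite-dimensional $J_k$-module whose composition factors have
  degree $0$. Then $H^0(U_k,\M)=M^{J_k}$.
\end{lemma}

\begin{proof}
  Decompose $M$ under $Z$. A nontrivial character of degree $0$ gives a
  nontrivial line bundle of degree $0$ on $U_k$, which has no sections. So we
  may assume that $Z$ acts trivially and that $M\neq0$. There is then an exact
  sequence
  \[
    0\to k\to M\to M'\to0.
  \]
  We have $H^0(U_k,\OO)=k$. By induction, the image in $\M'$ of a section of
  $\M$ is given by an invariant $m'\in M'$. The obstruction to lifting $m'$ to
  an invariant of $M$ is a character $\psi:N\to\Ga$. Its class in
  $H^1(U_k,\OO)$ is the obstruction to lifting the section $m'$ to $\M$, and
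  therefore vanishes.

  The group $N$ is the product of its factors $N_x$. Near $x$, the class of
  $\psi$ is the one attached to $\psi|_{N_x}$ in Proposition~\ref{prop:local},
  since $\J_0$ is admissible and local cohomology is invariant under \'etale
  localization. Hence $\psi=0$, and the lemma follows.
\end{proof}

Let $\eta$ be the generic point of $U_k$. Rank and degree extend additively to
the coherent sheaves on $U$ that are killed by a power of $\pi$. The rank is
then the length at $\eta$.

\begin{lemma}\label{lem:subsheaves}
  Let $M$ be a $J$-module of finite length over $R$ whose composition factors
  have degree $\mu$. Every coherent subsheaf $\F\subset\M$ satisfies
  $\deg\F\leq\mu\rk\F$. If equality holds, there is a unique $J$-submodule
  $P\subset M$ such that $\F\subset\J\times^JP$ with equality at $\eta$.
\end{lemma}

\begin{proof}
  A composition series of $M$ gives a filtration $(\M_i)$ whose quotients are
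  line bundles $L_i$ of degree $\mu$ on $U_k$. The graded pieces of $\F$ are
  subsheaves of the $L_i$. This proves the inequality. Equality means that each
  nonzero piece has finite colength in $L_i$.

  Assume equality and $\F\neq0$. We may replace $\F$ by the largest subsheaf of
  $\M$ with the same stalk at $\eta$. Let $i$ be minimal with
  $\F\cap\M_i\neq0$. Then $\F\cap\M_i\to L_i$ is an isomorphism outside a finite
  set. Its inverse extends to a map $L_i\to\M$, because $\M$ has depth $2$ at
  the closed points of $U_k$. This map lands in $\F$, and also in the sheaf
  associated with the $J_k$-module $\ker(\pi:M\to M)$. By
  Lemma~\ref{lem:sections}, it comes from a one-dimensional submodule of $M$.
  We divide by this submodule and conclude by induction on the length.
  Uniqueness follows from the faithful flatness of $\J$ at $\eta$.
\end{proof}

For the rest of this section, $A$ denotes a flat $R$-algebra of finite type. By
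the \emph{special fibers} of a bundle on $U_A$, we mean its restrictions to the
copies of $U_k$ over the maximal ideals $\fp\subset A$ that contain $\pi$. By
flatness, each such $\fp$ lies in the image of a map $\Spec R'\to\Spec A$, where
$R'$ is the valuation ring of a finite extension of $K$.

Let $q:\J\to U$ be the projection. We fix a point $o\in\J(R)$, which exists
since $\J$ is smooth over $R$.

\begin{proposition}\label{prop:vector}
  Let $V$ be a representation of $J_K$ whose weights all have the same degree
  $\mu$. Let $\E$ be a vector bundle on $U_A$ with semistable special fibers,
  identified with $\T\times^{J_K}V$ over $A[1/\pi]$. Let
  $E\subset V\otimes_RA$ be the fiber of $q^*\E$ at $o$. Then
  \[
    q^*\E=E\otimes_A\OO_{\J_A}\qquad\text{inside }V\otimes_R\OO_{\J_A}.
  \]
  Consequently, $E$ is stable under $J_A$, and $\E=\J\times^JE$.
\end{proposition}

\begin{proof}
  Since $J$ is flat and affine, $V$ contains a $J$-stable lattice $M$. After
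  scaling $M$, we have $\pi^c\M_A\subset\E\subset\M_A$ for some $c$.

  Fix a maximal ideal $\fp\ni\pi$. The special fiber of $\E$ at $\fp$ has slope
  $\mu$. Indeed, after pulling back to a valuation ring $R'$ as above,
  $\det\E$ and $\det\M$ differ by a power of a uniformizer. Moreover, the
  weights of $Z$ on $M/\pi M$ are the restrictions of the weights of $V$.

  Put $A_n=A/\fp^n$. As a sheaf on $U$, $\E\otimes_AA_n$ is an iterated
  extension of copies of this semistable special fiber. Every quotient $\F$ of
  it therefore has $\deg\F\geq\mu\rk\F$. So the equality case of
  Lemma~\ref{lem:subsheaves} applies to its image in $\M\otimes_RA_n$, and gives
  a submodule
  \[
    P_n\subset M\otimes_RA_n.
  \]
  As $P_n$ is determined at $\eta$, it is an $A$-submodule, and $P_{n+1}$ maps
  onto $P_n$. Let $\widehat A$ be the completion of $A$ at $\fp$, and put
  $P=\varprojlim P_n\subset M\otimes_R\widehat A$.

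  On the smooth $\widehat A$-scheme $Y=\J_{\widehat A}$, we compare the
  subsheaves $q^*\E$ and $P\otimes\OO_Y$ of $M\otimes\OO_Y$. By Krull's
  intersection theorem,
  \begin{equation}\label{eq:inclusion}
    q^*\E\subset P\otimes_{\widehat A}\OO_Y
  \end{equation}
  at every point of the closed fiber, with equality at its generic points. By
  faithful flatness at such a generic point, $P$ is free over $\widehat A$.

  Let $y$ be any point of the closed fiber, and let $d\in\OO_{Y,y}$ be the
  determinant of \eqref{eq:inclusion}. It is not a zero divisor on the closed
  fiber. Hence $\OO_{Y,y}/(d)$ is flat over $\widehat A$, and has no
  $\pi$-torsion. But $d$ divides a power of $\pi$. So $d$ is a unit, and
  \eqref{eq:inclusion} is an equality along the whole closed fiber. Restricting
  to $o$ gives $P=E\otimes_A\widehat A$.

  The locus in $\J_A$ where $q^*\E$ and $E\otimes\OO$ differ is closed and
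  contained in $\{\pi=0\}$. We have shown that it has no point above any $\fp$,
  so it is empty. Finally, $q^*\E$ is stable under the diagonal action of $J$.
  Hence $E$ is stable under $J_A$, and $\E=\J\times^JE$ by descent.
\end{proof}

Now let $H$ be a split reductive group over $R$, with Lie algebra $\fh$. Let
$\rho:J_K\to H_K$ be a homomorphism whose weights on $\fh_K$ have degree $0$.
This says exactly that the adjoint bundle of
\[
  \T_H=\T\times^{J_K}H_K
\]
is semistable. The inclusion $J_K\subset G_K$ has this property for every
polarization.

A \emph{semistable model of $\T_H$ over $A$} is an $H$-torsor $\E$ on $U_A$,
identified with $\T_H$ over $A[1/\pi]$, such that $\ad(\E)$ has semistable
special fibers. Let $\Gr_H(A)$ be the set of isomorphism classes of $H$-torsors
$E$ over $A$ with a trivialization over $A[1/\pi]$. Let
$\Gr_H^J(A)\subset\Gr_H(A)$ consist of those $E$ for which the action of $J$
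through $\rho$ extends from $A[1/\pi]$ to $A$.

\begin{theorem}\label{thm:models}
  The map $E\mapsto\J\times^JE$ is a bijection from $\Gr^J_H(A)$ to the set of
  isomorphism classes of semistable models of $\T_H$ over $A$. It is natural in
  $A$. For the inclusion $J_K\subset G_K$, we have
  \begin{equation}\label{eq:springer}
    \Gr_G^J(A)=\{E\in\Gr_G(A) \mid \gamma\in\ad(E)\}.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $E\in\Gr_H^J(A)$. The weights of $Z$ on the fibers of $\ad(E)$ are
  restrictions of the weights of $\rho$ on $\fh_K$. So the special fibers of
  $\ad(\J\times^JE)$ are iterated extensions of line bundles of degree $0$, and
  are semistable. We recover $E$ as the fiber at $o$ of the pullback of
  $\J\times^JE$ to $\J_A$. Hence the map is well defined and injective.

  Conversely, let $\E$ be a semistable model, and let $E$ be the fiber of
  $q^*\E$ at $o$. Both $q^*\E$ and $E\times_A\J_A$ are trivialized over
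  $A[1/\pi]$. It suffices to show that the resulting isomorphism $\beta$ between
  them extends to $\J_A$. The $J$-action on $q^*\E$ then shows that
  $E\in\Gr_H^J(A)$ and $\E=\J\times^JE$.

  Suppose first that $A=R'$ is the valuation ring of a finite extension of $K$.
  We apply Proposition~\ref{prop:vector} to the adjoint representation and to
  the characters of $H$. It shows that $\beta$ extends after extension of
  structure group along
  \[
    H\to\GL(\fh)\times H/[H,H].
  \]
  This morphism is a central isogeny followed by a closed immersion, so it is
  finite. As $\J_{R'}$ is normal, $\beta$ extends.

  For general $A$, the case just treated shows that each special fiber of $\E$
  is induced from $\J_k$ by a homomorphism $J_k\to H_k$. Choose a closed
  embedding $H\subset\prod_i\GL(V_i)$ such that the maximal central torus of $H$
  acts on each $V_i$ by a character. The differences of the weights of $V_i$ lie
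  in the rational span of the roots of $H$. So the weights of $\rho$ on $V_i$
  all have the same degree, and $\E\times^HV_i$ has semistable special fibers.
  Proposition~\ref{prop:vector} applies to each $V_i$, and therefore $\beta$
  extends.

  It remains to prove \eqref{eq:springer}. If the action of $J$ extends to $E$,
  then $\gamma\in\Lie J$ lies in $\ad(E)$. Conversely, if $\gamma\in\ad(E)$,
  then the homomorphisms \eqref{eq:ngo} in local trivializations of $E$ glue to
  the required action.
\end{proof}

The theorem in the introduction follows from Proposition~\ref{prop:existence}
and Theorem~\ref{thm:models}. For its last sentence, take $R=k[[t]]$ and
$A=R\otimes_kA_0$, where $A_0$ is a finitely generated $k$-algebra, not
necessarily reduced. Then $\Gr_G(A)$ is the set of $A_0$-points of the affine
Grassmannian, and \eqref{eq:springer} is the set of $A_0$-points of the affine
Springer fiber.

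\section{Nilpotent orbits and del Pezzo surfaces}\label{sec:examples}

A point $g\in G(K)/G(R)$ of the affine Springer fiber gives a model $\E_g$. Let
$\varphi_g\in\g_k$ be the reduction of $\Ad(g^{-1})\gamma$. It is nilpotent, and
well defined up to conjugacy.

\begin{cor}\label{cor:orbits}
  \begin{enumerate}
  \item[(i)] The restrictions of $\E_g$ and $\E_{g'}$ to $U_k$ are isomorphic if
    and only if $\varphi_g$ and $\varphi_{g'}$ are conjugate. After a finite
    extension of $K$, every nilpotent orbit of $G_k$ occurs.
  \item[(ii)] The space $H^0(U_k,\ad\E_g)$ is the centralizer of $\varphi_g$ in
    $\g_k$.
  \item[(iii)] Every semistable model with $h^0(U_k,\ad\E)=\rk\Lambda$ is
    isomorphic as a $G$-torsor to $\G|_U$. In particular, it extends to $S$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Put $\varphi=\varphi_g$ and $\varphi'=\varphi_{g'}$. The restriction of $\E_g$
  to $U_k$ is induced from $\J_k$ by $\iota_\varphi$, so it depends only on the
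  orbit of $\varphi$. An isomorphism between the two restrictions is an
  equivariant map $\J_k\to G_k$. Embed $G_k$ into $\prod_i\End(V_i)$, where $Z$
  acts on each $V_i$ by a character. Lemma~\ref{lem:sections} shows that the map
  is constant. Its value conjugates $\iota_\varphi$ to $\iota_{\varphi'}$, and
  hence $\varphi$ to $\varphi'$.

  As $\chi$ is flat, any nilpotent element of $\g_k$ lifts over a finite
  extension to an element with the same invariants as $\gamma$. After a further
  extension, this lift is conjugate to $\gamma$ over the fraction field. This
  proves (i).

  By Lemma~\ref{lem:sections}, $H^0(U_k,\ad\E_g)$ consists of the invariants of
  $\iota_\varphi(J_k)$ in $\g_k$. They commute with
  $\varphi=d\iota_\varphi(e)$. Conversely, $\iota_\varphi$ has central image in
  the smooth group $Z_G(\varphi)$, since it commutes with conjugation. This
  proves (ii).

  In the situation of (iii), $\Ad(g^{-1})\gamma$ is regular in both fibers by
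  (ii). It is therefore conjugate to $\gamma$ under $G(R)$, so $g\in J(K)G(R)$.
  Translation by $J(K)$ changes only the identification of the generic fiber,
  and $\E_1=\G|_U$.
\end{proof}

Suppose that $S$ is a family of del Pezzo surfaces with its anticanonical
polarization. Let $G_0\supset G$ be the group with maximal torus $T$ whose roots
are all classes in $\Lambda$ of square $-2$ and degree $0$. For cubic surfaces,
it has type $\mathbf E_6$. Passing to this group creates no new degenerations.

\begin{cor}\label{cor:G0}
  Every semistable model of $\T\times^{J_K}G_{0,K}$ is induced by a unique
  semistable model of $\T\times^{J_K}G_K$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:models}, it suffices to show that each point of
  $\Gr_{G_0}^J(R)$ has a representative in $G(K)$. The Iwasawa decomposition
  gives a representative $\tau u$ with $\tau\in T(K)$ and $u\in N_0(K)$, where
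  $N_0$ is the unipotent radical of a Borel subgroup of $G_0$ containing $T$.

  The center $Z_R$ of $G$ lies in both $J$ and $T$. Hence
  $z\mapsto u^{-1}zuz^{-1}$ extends to a cocycle $Z_R\to N_0$ over $R$. It is a
  coboundary, because $Z_R$ is diagonalizable and $N_0$ is filtered by linear
  representations of $T$. So we may multiply $u$ on the right by an element of
  $N_0(R)$ and assume that it commutes with $Z_R$. The roots of $G_0$ that are
  trivial on $Z_R$ are the vectors of square $-2$ in $\ZZ\Phi$, and these form
  $\Phi$. Thus $u\in G(K)$.
\end{proof}

We return to general $S$, but now take $R=\CC[[t]]$. For a singular point $x$ of
$S_k$, let $\mu_x$ be the Milnor number of the threefold $S$ at $x$. Let
$\sigma_x$ be the rank of the monodromy invariants in the root lattice of $x$.

\begin{cor}\label{cor:dimension}
  The moduli space of semistable models of $\T\times^{J_K}G_K$ has dimension
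  \[
    \frac12\sum_x(\mu_x+\sigma_x).
  \]
  In particular, these models have positive-dimensional moduli whenever the
  total space $S$ is singular.
\end{cor}

\begin{proof}
  Let $r_x$ be the rank of $\g_x$, and let $d_x$ be the valuation of the
  discriminant of $a_x$. By Bezrukavnikov's formula \cite{Bez}, the affine
  Springer fiber has dimension $\frac12\sum_x(d_x-r_x+\sigma_x)$. The number
  $d_x$ is the length of the critical locus of $t$ on $(S,x)$. It equals
  $\mu_x+r_x$ by the formula of L\^e and Greuel \cite[Chapters~4 and~5]{Loo}.
\end{proof}

Finally, consider the family of del Pezzo surfaces of degree $1$ given by
\begin{align*}
  x^2+y^3+z^5w&+y\,(a_2z^3w+a_8z^2w^2+a_{14}zw^3+a_{20}w^4)\\
  &+a_{12}z^3w^3+a_{18}z^2w^4+a_{24}zw^5+a_{30}w^6=0
\end{align*}
in $\PP(3,2,1,1)$, with $a_i\in t\CC[[t]]$ and nonzero discriminant. Its special
fiber has one singular point, of type $\mathbf E_8$, and $G$ is the product of
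$\Gm$ and the simple group of this type. On the chart $w=1$, the equation is the
versal deformation \eqref{eq:versal}. So the $a_i$ are the basic invariants of
$\gamma$, and every topologically nilpotent regular semisimple conjugacy class
of type $\mathbf E_8$ occurs. The moduli space consists of $\ZZ$ copies of the
affine Springer fiber of this class.

For example, take $x^2+y^3+z^5w+t^bw^6=0$ with $b$ coprime to $30$. Each copy
then has dimension $4(b-1)$ by Corollary~\ref{cor:dimension}. By \cite{Som}, its
Euler characteristic is $\prod_i(b+e_i)/(1+e_i)$, where the $e_i$ are the
exponents of $\mathbf E_8$. For $b=7$, the semistable degenerations of the
$\mathbf E_8$-torsor form a projective variety of dimension $24$ and Euler
characteristic $39$.

\end{document}
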